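\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
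\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\title[Differential operators and Rankin--Cohen brackets]{Differential operators of low order on an isolated hypersurface singularity via Rankin--Cohen brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the homogeneous coordinate ring of a smooth plane curve of degree at least three over a field of characteristic zero. Diethorn, Jeffries, Miller, Packauskas, Pollitz, Rahmati, and Vassiliadou found minimal generators and minimal free resolutions for the modules of differential operators on $R$ of order at most two and three. We give a short proof of their theorem. The generators turn out to be Rankin--Cohen brackets with the variables, so their relations follow from a few cross product identities. The proof also shows that the order filtration splits in this range, and that the differentials can be taken block diagonal.
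\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a finitely generated algebra over a field $k$ of characteristic zero, and write $D^i_{R|k}$ for its module of differential operators of order at most $i$. If $R$ is smooth, every operator is built from functions and derivations \cite{EGA}. This fails badly at a singular point. Bernstein, Gel'fand, and Gel'fand \cite{BGG} proved that on the cubic cone no bound on the order suffices to generate all operators, and Vigu\'e \cite{Vig} extended this to cones over smooth plane curves of any degree at least three.

Vigu\'e's cohomological argument does not display the new operators. In orders two and three they were found by Diethorn, Jeffries, Miller, Packauskas, Pollitz, Rahmati, and Vassiliadou \cite{DJM}, together with the minimal free resolutions. Their proof resolves each quotient $D^i_{R|k}/D^{i-1}_{R|k}$ and joins these resolutions by mapping cones. The relations and chain maps are checked in ambient coordinates, with the help of five appendices. The purpose of this paper is to give a proof that needs neither the chain maps nor the appendices.

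Let $R=k[x,y,z]/(f)$, with $f$ homogeneous of degree $d\geqslant 3$. The Euler and Hamiltonian derivations are
\[
\cE=x\partial_x+y\partial_y+z\partial_z,\quad
\cH_x=f_z\partial_y-f_y\partial_z,\quad
\cH_y=f_x\partial_z-f_z\partial_x,\quad
\cH_z=f_y\partial_x-f_x\partial_y;
\]
the last three are called $\cH_{yz},\cH_{zx},\cH_{xy}$ in \cite{DJM}. For $u\in\{x,y,z\}$, let $\Delta_{uu}$ be the minor of the Hessian matrix of $f$ omitting the row and column of $u$. Set $\beta_u=\Delta_{uu}/(d-1)^2$ and
\begin{align}
\cA_u&=\frac1u\Big[\cH_u^2+\beta_u\,\cE(\cE+d-2)\Big],\label{e:A}\\
\cZ_u&=\frac1{u^2}\Big[\cH_u^3+\beta_u\big(3\cE^2-3\cE-(d-1)(d-3)\big)\cH_u
-\frac{\cH_u(\beta_u)}{2(d-2)}\,\cE(\cE-1)(2\cE+3d-7)\Big].\label{e:Z}
\end{align}
These are the operators of \cite{DJM}, with terms collected. As written they act on $R[1/u]$; that they preserve $R$ is part of the theorem.

\begin{introthm}[\cite{DJM}]\label{t:main}
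Suppose that $R$ has an isolated singularity. With $u$ ranging over $x,y,z$, the module $D^2_{R|k}$ is minimally generated by the twelve operators
\[
1,\quad \cE,\quad \cH_u,\quad \cE^2,\quad \cE\cH_u,\quad \cA_u,
\]
and $D^3_{R|k}$ is minimally generated by these together with the ten operators
\[
\cE^3,\quad \cE^2\cH_u,\quad \cE\cA_u,\quad \cZ_u.
\]
The minimal free resolutions are
\begin{gather*}
\cdots\xrightarrow{\varphi}R^{11}\xrightarrow{\psi}R^{11}\xrightarrow{\varphi}R^{11}
\xrightarrow{\left[\begin{smallmatrix}\psi\\0\end{smallmatrix}\right]}R^{12}\to D^2_{R|k}\to0,\\
\cdots\xrightarrow{\varphi'}R^{21}\xrightarrow{\psi'}R^{21}\xrightarrow{\varphi'}R^{21}
\xrightarrow{\left[\begin{smallmatrix}\psi'\\0\end{smallmatrix}\right]}R^{22}\to D^3_{R|k}\to0,
\end{gather*}
with explicit matrices $\psi,\varphi,\psi',\varphi'$.
\end{introthm}

We give the matrices in block diagonal form in Theorem~\ref{t:res}. A change of bases over $k$, carried out in Subsection~\ref{s:bases}, turns them into those of \cite{DJM}. The block diagonal form has the following consequence. Exactness was proved in \cite{DJM}, while the splitting appears to be new.

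\begin{introcor}\label{c:split}
For $i=2,3$, the symbol sequence
\[
0\to D^{i-1}_{R|k}\to D^i_{R|k}\to\Hom_R(\Sym^i\Omega_{R|k},R)\to0
\]
is a split exact sequence of $R$-modules.
\end{introcor}

\subsection{Methods}
We construct a derivation $g\mapsto g'$ of an extension ring of $R$ such that the Hessian matrix acts on the successive derivatives of the vector $(x,y,z)$ by cross products. In terms of this derivation, $\cH_u$, $\cA_u$, and $\cZ_u$ follow a single pattern that is linear in $u$, and each relation among them takes one line. After composing the operators with suitable polynomials in $\cE$, the relations separate into three independent matrix factorizations. The theorem can then be checked with one variable inverted.

The pattern is that of the Rankin--Cohen brackets \cite{Coh}. The device of adjoining a variable that satisfies a Riccati equation is taken from Zagier's work on Rankin--Cohen algebras \cite{Zag}. Enriquez and Odesskii \cite{EO} used these brackets on cones over curves for a different purpose, namely quantization. From \cite{DJM} we take the formulas \eqref{e:A} and \eqref{e:Z}, the shape of the three matrix factorizations, and the idea of checking exactness away from the vertex. No result of \cite{Coh,DJM,EO,Zag} is assumed.

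\subsection{Convention}
Vectors are columns, and $u$ always denotes one of $x,y,z$. We write $\cH,\cA,\cZ$ for the vectors of operators with components $\cH_u,\cA_u,\cZ_u$. Products of operators are compositions, and ring elements act on the left. Thus, for a polynomial $p$, the operator $\cA\,p(\cE)$ sends a homogeneous element $g$ of degree $n$ to $p(n)\cA(g)$.

\subsection{Outline}
Section~\ref{s:background} recalls the standard facts that we use, and Section~\ref{s:glossary} lists the matrices. The proof is in Section~\ref{s:proof}.

\section{Background}\label{s:background}

\begin{notation}
Let $k$ be a field of characteristic zero, $Q=k[x,y,z]$, and $R=Q/(f)$, where $f$ is homogeneous of degree $d\geqslant3$ and $R$ has an isolated singularity. Then $R$ is a normal domain of dimension two, each localization $R_u$ is smooth, and $f_x,f_y,f_z$ generate the unit ideal of $R_u$. We put $m=d-3$ and abbreviate $D^i_{A|k}$ to $D^i_A$.
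\end{notation}

\subsection{Generalities on differential operators}

\begin{chunk}\label{c:intersect}
Differential operators on a finitely generated $k$-algebra extend uniquely to its localizations, and the formation of $D^i$ commutes with localization \cite[\S16.8]{EGA}. So we have $D^i_R\subseteq D^i_{R_u}\subseteq D^i_{R_{xyz}}$. Normality gives $R=R_x\cap R_y\cap R_z$. An operator lying in all three modules $D^i_{R_u}$ therefore preserves $R$, and so
\[
D^i_R=D^i_{R_x}\cap D^i_{R_y}\cap D^i_{R_z}.
\]
In the same way, if $N$ is the kernel of a map between finite free $R$-modules, then $N=N_x\cap N_y\cap N_z$ inside $N_{xyz}$.
\end{chunk}

\begin{chunk}\label{c:local}
For a smooth $k$-algebra $A$, the symbol map identifies $D^j_A/D^{j-1}_A$ with $\Hom_A(\Sym^j\Omega_{A|k},A)\cong\Sym^j\Der_k(A)$; see \cite[16.11.2]{EGA}. Now $\Der_k(R_u)$ is the kernel of the surjection $(f_x,f_y,f_z)\colon R_u^3\to R_u$. The cross product of the coefficient vectors of $\cE$ and $\cH_u$ is $u\,(f_x,f_y,f_z)^T$, so these two vectors are independent modulo every maximal ideal of $R_u$. Hence $\cE,\cH_u$ is a basis of $\Der_k(R_u)$, and
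\[
\{\cH_u^r\cE^s\mid r+s\leqslant i\}\quad\text{is an $R_u$-basis of } D^i_{R_u}.
\]
\end{chunk}

\subsection{Matrix factorizations}

\begin{chunk}\label{c:mf}
Suppose that $\psi,\varphi$ are square matrices over $Q$ whose product is $d\cdot f$ times the identity. By \cite[Proposition~5.1]{Eis}, the doubly infinite complex of free $R$-modules with differentials alternating between $\psi$ and $\varphi$ is exact. In particular, over $R$ one has $\coker\psi\cong\ker\psi$, and half of this complex is a free resolution of $\coker\psi$.
\end{chunk}

\section{Glossary of matrices}\label{s:glossary}

All matrices in this section have entries in $Q$. Set
\[
\bx=\begin{bmatrix}x\\y\\z\end{bmatrix},\qquad G=\nabla f,\qquad
B=\frac{\Hess(f)}{d-1},\qquad B^*=\adj B,\qquad b=\det B,\qquad \sigma=\frac{\nabla b}{3(d-2)}.
\]
The matrices $B$ and $B^*$ are symmetric, and the diagonal entries of $B^*$ are the $\beta_u$. Let $X,Y,S$ be the matrices of the maps
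\[
v\mapsto\bx\times v,\qquad v\mapsto G\times v,\qquad v\mapsto\sigma\times v,
\]
respectively, and let $q=\bx\bx^T$. Euler's identity gives
\begin{equation}\label{e:euler}
\bx^TG=d\cdot f,\qquad B\bx=G,\qquad \bx^T\sigma=b.
\end{equation}
Combining this with $B^*B=bI$, with $Bv\times Bw=B^*(v\times w)$, and with the expansion of a double cross product, we get
\begin{equation}\label{e:cross}
B^*G=b\bx,\qquad B^*X=YB,\qquad YX=\bx G^T-d\cdot f\,I,\qquad SX=\bx\sigma^T-bI.
\end{equation}
For $j=1,2,3$, the following block matrices $\Psi_j$ and $\Phi_j$ are square of size $3j+1$:
\begin{align*}
\Psi_1&=\begin{bmatrix}G&X\\0&G^T\end{bmatrix},&
\Psi_2&=\begin{bmatrix}G&X&0\\0&B&X\\-b&0&G^T\end{bmatrix},&
\Psi_3&=\begin{bmatrix}G&X&0&0\\0&B&X&0\\-\sigma&0&B&X\\0&-\sigma^T&0&G^T\end{bmatrix},\\[4pt]
\Phi_1&=\begin{bmatrix}\bx^T&0\\-Y&\bx\end{bmatrix},&
\Phi_2&=\begin{bmatrix}\bx^T&0&0\\-Y&q&0\\B^*&-Y&\bx\end{bmatrix},&
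\Phi_3&=\begin{bmatrix}\bx^T&0&0&0\\-Y&q&0&0\\B^*&-Y&q&0\\S&B^*&-Y&\bx\end{bmatrix}.
\end{align*}

\section{Differential operators of orders 2 and 3}\label{s:proof}

\subsection{A derivation adapted to the Hessian}

Let $L=R_{xyz}[t]$, where $t$ is an indeterminate. Define a $k$-derivation $h\mapsto h'$ of the domain $L$ by
\[
g'=\frac{\cH_z(g)}{z}+t\,\cE(g)\quad\text{for }g\in R_{xyz},\qquad
t'=\frac m2\,t^2+\frac{(d-1)\beta_z}{2z^2}.
\]
Applying it entrywise, we obtain vectors
\[
\bx_1=\bx',\qquad \bx_2=\frac{\bx_1'}{d-1},\qquad \bx_3=\frac{\bx_2'}{3(d-2)}
\]
in $L^3$. The $u$-component of $\bx_r$ is denoted $u_r$.

\begin{lemma}\label{l:frame}
The following hold over $L$.
\begin{enumerate}
\item $\bx\times\bx_1=G=B\bx$ and $\bx\times\bx_2=B\bx_1$.
\item $\cH(g)=\bx g'-n\bx_1g$ for $g\in R_{xyz}$ homogeneous of degree $n$.
\item $B^*=\bx\bx_2^T+\bx_2\bx^T-\bx_1\bx_1^T$; in particular, $\beta_u=2uu_2-u_1^2$.
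\item $\bx_1\times\bx_2=B\bx_2$ and $G\cdot\bx_2=b$.
\item $\bx\times\bx_3=B\bx_2-\sigma$ and $G\cdot\bx_3=\sigma\cdot\bx_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\bx_1=z^{-1}(f_y,-f_x,0)^T+t\bx$. Since $\bx\cdot G=0$ in $R$, this gives $\bx\times\bx_1=G$. Differentiating yields $\bx\times\bx_1'=\Hess(f)\,\bx_1$, which is the second equation.

(2) For $g$ the image of a polynomial, (1) and the chain rule give
\[
\cH(g)=\nabla g\times(\bx\times\bx_1)=\bx g'-\bx_1\cE(g).
\]
Both ends are derivations in $g$, so they agree on $R_{xyz}$.

(3) Let $v\in L^3$ and $w=\bx\times v$. By (1) and the symmetry of $B$, one has $\bx\cdot Bv=-\bx_1\cdot w$ and $\bx_1\cdot Bv=-\bx_2\cdot w$. Therefore
\[
B^*w=(\bx\times\bx_1)\times Bv=(\bx\cdot Bv)\bx_1-(\bx_1\cdot Bv)\bx
=(\bx\bx_2^T-\bx_1\bx_1^T)w.
\]
As $\bx^Tw=0$, the difference $\Gamma$ of the two sides of (3) satisfies $\Gamma X=0$. So each row of $\Gamma$ is a multiple of $\bx^T$. Since $\Gamma$ is symmetric, it follows that $\Gamma=z^{-2}\Gamma_{zz}\,\bx\bx^T$. Finally $z_1=tz$ and $z_2=(t'+t^2)z/(d-1)$, so
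\[
\Gamma_{zz}=\beta_z-\frac{2(t'+t^2)z^2}{d-1}+t^2z^2,
\]
and this is zero by the definition of $t'$.

(4) Multiply (3) by $B$ and use (1) to get the first line below; the second line is Cramer's rule:
\begin{align*}
bI&=(\bx\times\bx_1)\bx_2^T+(B\bx_2)\bx^T-(\bx\times\bx_2)\bx_1^T,\\
\det(\bx,\bx_1,\bx_2)I&=(\bx\times\bx_1)\bx_2^T+(\bx_1\times\bx_2)\bx^T-(\bx\times\bx_2)\bx_1^T.
\end{align*}
Their difference is a scalar matrix equal to $(B\bx_2-\bx_1\times\bx_2)\bx^T$. It has rank at most one, so it vanishes. This gives both claims, as $\det(\bx,\bx_1,\bx_2)=G\cdot\bx_2$.

(5) By Jacobi's formula and (3),
\[
\partial_ub=\tr(B^*\partial_uB)=2\,\bx^T(\partial_uB)\bx_2-\bx_1^T(\partial_uB)\bx_1.
\]
The third partial derivatives of $f$ are symmetric in their indices, so this says
\[
\nabla b=2\,\cE(B)\bx_2-B'\bx_1=2(d-2)B\bx_2-B'\bx_1.
\]
Differentiating $B\bx_1=\bx\times\bx_2$ and using (4) gives $B'\bx_1=(d-2)(3\,\bx\times\bx_3-B\bx_2)$. Hence $\sigma=B\bx_2-\bx\times\bx_3$. For the last claim, take the dot product with $\bx_1$ and use (4) and (1).
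\end{proof}

\subsection{The generators and their relations}

Set
\[
P_1=\cE,\qquad P_2=2\cE+m,\qquad P_3=3\cE+3m.
\]
On elements of degree $n$ these act as the scalars $p_1=n$, $p_2=2n+m$, and $p_3=3n+3m$.

\begin{proposition}\label{p:brackets}
If $g\in R_{xyz}$ is homogeneous of degree $n$, then
\begin{align*}
\cH(g)&=\bx g'-p_1\bx_1g,\\
\cA(g)&=\bx g''-p_2\bx_1g'+p_1p_2\bx_2g,\\
\cZ(g)&=\bx g'''-p_3\bx_1g''+p_2p_3\bx_2g'-p_1p_2p_3\bx_3g.
\end{align*}
\end{proposition}

\begin{proof}
The first formula is Lemma~\ref{l:frame}(2). Fix $u$, and write $H=\cH_u$ and $\beta=\beta_u$. Recall that $H$ has degree $m+1$, that $\beta$ has degree $2(m+1)$, and that $u_1'=(m+2)u_2$ and $u_2'=3(m+1)u_3$. Using the first formula twice gives
\[
H^2g=u^2g''-p_2uu_1g'-n(m+2)uu_2g+n(n+m+1)u_1^2g.
\]
Add $n(n+m+1)\beta g$, where $\beta=2uu_2-u_1^2$, and divide by $u$. By \eqref{e:A}, the result is
\begin{equation}\label{e:a}
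a:=\cA_u(g)=ug''-p_2u_1g'+np_2u_2g,
\end{equation}
which is the second formula.

The element $a\in R_{xyz}$ has degree $\ell=n+2m+1$. As $H(u)=0$, applying $H$ to $ua=H^2g+n(n+m+1)\beta g$ gives
\[
H^3g=uHa-n(n+m+1)(\beta Hg+gH\beta).
\]
Substitute this into \eqref{e:Z}. In $u^2\cZ_u(g)$, the coefficients of $\beta Hg$ and of $-gH\beta$ become
\begin{align*}
3(n+m+1)(n+m)-m(m+2)-n(n+m+1)&=p_2\ell,\\
n(n+m+1)+\frac{n(n-1)(2n+3m+2)}{2(m+1)}&=\frac{n}{2(m+1)}\,p_2\ell,
\end{align*}
respectively. The first formula, together with $\beta'=2(m+1)(3uu_3-u_1u_2)$, shows that
\[
\beta Hg-\frac{n}{2(m+1)}\,gH\beta=u\big(\beta g'-n(3uu_3-u_1u_2)g\big).
\]
Consequently
\begin{align*}
u\cZ_u(g)&=ua'-\ell u_1a+p_2\ell\big((2uu_2-u_1^2)g'-n(3uu_3-u_1u_2)g\big)\\
&=u\big(a'-\ell u_1g''+2p_2\ell u_2g'-3np_2\ell u_3g\big),
\end{align*}
where the second equality uses \eqref{e:a}. Differentiating \eqref{e:a} gives
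\[
a'=ug'''-(p_2-1)u_1g''+p_2(n-m-2)u_2g'+3(m+1)np_2u_3g.
\]
The third formula follows, because $p_2-1+\ell$, $n-m-2+2\ell$, and $3(\ell-m-1)$ all equal $p_3$.
\end{proof}

\begin{remark}
If $d>3$ and elements of degree $n$ are given weight $2n/m$, then the $u$-components of the three formulas are constant multiples of the Rankin--Cohen brackets $[u,g]_1$, $[u,g]_2$, $[u,g]_3$. The variable $t$ plays the role of the Eisenstein series $E_2$; compare \cite{Zag}.
\end{remark}

\begin{corollary}\label{c:relations}
The following equalities of operators on $R_{xyz}$ hold:
\begin{align*}
&(K_1)\quad X\cH=-GP_1, &&(J_1)\quad G^T\cH=0,\\
&(K_2)\quad X\cA=-B\cH P_2, &&(J_2)\quad G^T\cA=bP_1P_2,\\
&(K_3)\quad X\cZ=-B\cA P_3+\sigma P_1P_2P_3, &&(J_3)\quad G^T\cZ=\sigma^T\cH P_2P_3.
\end{align*}
\end{corollary}

\begin{proof}
Take the cross product of $\bx$ with each formula in Proposition~\ref{p:brackets}. By Lemma~\ref{l:frame},
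\begin{align*}
\bx\times\cH(g)&=-p_1Gg,\\
\bx\times\cA(g)&=-p_2B(\bx g'-p_1\bx_1g),\\
\bx\times\cZ(g)&=-p_3B(\bx g''-p_2\bx_1g'+p_1p_2\bx_2g)+p_1p_2p_3\sigma g.
\end{align*}
These are $(K_1)$, $(K_2)$, and $(K_3)$. Next take dot products with $G$. We have $G\cdot\bx=G\cdot\bx_1=0$, $G\cdot\bx_2=b=\sigma\cdot\bx$, and $G\cdot\bx_3=\sigma\cdot\bx_1$. Thus
\[
G\cdot\cH(g)=0,\qquad G\cdot\cA(g)=p_1p_2bg,\qquad G\cdot\cZ(g)=p_2p_3\,\sigma\cdot(\bx g'-p_1\bx_1g).\qedhere
\]
\end{proof}

\subsection{Matrix factorizations}

Consider the following columns of $4$, $7$, and $10$ operators:
\[
\be_1=\begin{bmatrix}P_1\\ \cH\end{bmatrix},\qquad
\be_2=\begin{bmatrix}P_1P_2\\ \cH P_2\\ \cA\end{bmatrix},\qquad
\be_3=\begin{bmatrix}P_1P_2P_3\\ \cH P_2P_3\\ \cA P_3\\ \cZ\end{bmatrix}.
\]
We number the blocks of $\be_j$ by $r=0,\dots,j$.

\begin{proposition}\label{p:mf}
For $j=1,2,3$, one has $\Psi_j\be_j=0$ as operators on $R_{xyz}$, and $\Phi_j\Psi_j=d\cdot f\,I$ over $Q$.
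\end{proposition}

\begin{proof}
The block rows of the three equations $\Psi_j\be_j=0$ are
\begin{equation}\label{e:list}
(K_1),\ (J_1);\qquad (K_1)P_2,\ (K_2),\ (J_2);\qquad (K_1)P_2P_3,\ (K_2)P_3,\ (K_3),\ (J_3),
\end{equation}
where a trailing factor is composed with the relation on the right.

Now multiply out $\Phi_j\Psi_j$, using $qB=\bx G^T$ and $q\sigma=b\bx$. Each diagonal block is $\bx^TG$ or $\bx G^T-YX$. Each of the other blocks is $0$ or one of
\[
\bx^TX,\quad qX,\quad -YG,\quad SG+Y\sigma,\quad B^*G-b\bx,\quad B^*X-YB,\quad SX+bI-\bx\sigma^T.
\]
The first four vanish because the cross product is alternating. The identities \eqref{e:euler} and \eqref{e:cross} take care of the last three and of the diagonal.
\end{proof}

\subsection{Resolutions of $D^2_{R|k}$ and $D^3_{R|k}$}

Let $C_j$ be the cokernel of $\Psi_j^T$ over $R$.

\begin{theorem}\label{t:res}
For $1\leqslant i\leqslant3$, sending the standard generators of $C_j$ to the entries of $\be_j$, and the generator of $R$ to the identity operator, defines an isomorphism
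\[
C_1\oplus\dots\oplus C_i\oplus R\xrightarrow{\ \cong\ }D^i_{R|k}.
\]
The minimal free resolutions of $D^2_{R|k}$ and $D^3_{R|k}$ are those displayed in Theorem~\ref{t:main}, with
\[
\psi=\Psi_1^T\oplus\Psi_2^T,\qquad\varphi=\Phi_1^T\oplus\Phi_2^T,\qquad
\psi'=\psi\oplus\Psi_3^T,\qquad\varphi'=\varphi\oplus\Phi_3^T.
\]
\end{theorem}

\begin{proof}
Let $N=C_1\oplus\dots\oplus C_i\oplus R$. By Proposition~\ref{p:mf}, the stated rule gives an $R$-linear map $\epsilon\colon N\to D^i_{R_{xyz}}$. We first show that $\epsilon$ induces an isomorphism of $N_u$ onto $D^i_{R_u}$ for each $u$.

Write $v_0,\dots,v_j$ for the blocks of standard generators of $C_j$. For $1\leqslant r\leqslant j$, the $r$th block row of $\Psi_j$ expresses $\bx\times v_r$ in terms of $v_0,\dots,v_{r-1}$. Once $u$ is inverted, this lets us eliminate the two components of $v_r$ other than the $u$-component. So $N_u$ is generated by one element for each pair $(r,j)$ with $0\leqslant r\leqslant j\leqslant i$, where $(0,0)$ corresponds to the summand $R$. The image of this element under $\epsilon$ is
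\[
W_rP_{r+1}\cdots P_j,\qquad\text{where}\quad (W_0,W_1,W_2,W_3)=(1,\cH_u,\cA_u,\cZ_u).
\]
Expand this operator in the basis of \ref{c:local}, using \eqref{e:A}, \eqref{e:Z}, and $\cE\cH_u=\cH_u(\cE+d-2)$. It is a unit of $R_u$ times $\cH_u^r\cE^{j-r}$, plus an $R_u$-linear combination of lexicographically smaller basis elements of order at most $j$. By triangularity, these images form a basis of $D^i_{R_u}$. A map that takes a generating set to a basis is an isomorphism, which proves the claim.

Localizing further, $\epsilon$ identifies $N_{xyz}$ with $D^i_{R_{xyz}}$, and it matches $N_u$ with $D^i_{R_u}$. By Proposition~\ref{p:mf} and \ref{c:mf}, the module $N$ is the kernel of a map between finite free modules. So \ref{c:intersect} gives
\[
N=N_x\cap N_y\cap N_z\ \cong\ D^i_{R_x}\cap D^i_{R_y}\cap D^i_{R_z}=D^i_R.
\]
In particular, the entries of $\cA$ and $\cZ$ preserve $R$.

By \ref{c:mf}, the matrices $\Psi_j^T$ and $\Phi_j^T$ give a free resolution of $C_j$. It is minimal, because for $d\geqslant3$ all of their entries are homogeneous of positive degree.
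\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:res} provides the resolutions, and shows that $1$ and the entries of $\be_1,\dots,\be_i$ minimally generate $D^i_R$. The products $P_{r+1}\cdots P_j$ with $r\leqslant j\leqslant i$ form a basis for the polynomials in $\cE$ of degree at most $i-r$. Moreover, $\cE\cH=\cH(\cE+d-2)$ and $\cE\cA=\cA(\cE+2d-5)$. So the list in Theorem~\ref{t:main} has the same $k$-linear span as these generators. It also has the same number of elements, and hence is a minimal generating set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:split}]
By Theorem~\ref{t:res}, $D^i_R\cong D^{i-1}_R\oplus C_i$, compatibly with the inclusion. The symbol map $C_i\to\Hom_R(\Sym^i\Omega_{R|k},R)$ becomes an isomorphism over each $R_u$, by \ref{c:local}. Both modules are kernels of maps between finite free modules, so it is an isomorphism by \ref{c:intersect}.
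\end{proof}

\subsection{The original bases}\label{s:bases}

It remains to recover the particular matrices printed in \cite{DJM}. Put $c=d-1$, $e=d-2$, and $\gamma=(d+3)/2$. Besides $1$, the augmentation used there has the generators
\[
\cE,\ \cH;\qquad \cE(\cE-1),\ \cH(\cE-1),\ \cA;\qquad
\cE(\cE-1)(\cE-2),\ \cH(\cE-1)(\cE-2),\ \cA(\cE-\gamma),\ \cZ.
\]
The identities
\[
P_2=2(\cE-1)+c,\qquad P_2P_3=6(\cE-1)(\cE-2)+9c(\cE-1)+3ce,\qquad P_3=3(\cE-\gamma)+\tfrac92c
\]
express $\be_1,\be_2,\be_3$ in terms of these by an invertible matrix $T$ over $k$. The same substitutions in the trailing factors of \eqref{e:list} give a second invertible matrix $U$ over $k$. Let $\Psi=\Psi_1\oplus\Psi_2\oplus\Psi_3$ and $\Phi=\Phi_1\oplus\Phi_2\oplus\Phi_3$. Then
{\small
\[
U^{-1}\Psi T=\left[\begin{array}{cc|ccc|cccc}
G&X&&&&&&&\\
0&G^T&&&&&&&\\ \hline
0&0&G&X&0&&&&\\
0&cB&0&2B&X&&&&\\
-cb&0&-2b&0&G^T&&&&\\ \hline
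0&0&0&0&0&G&X&0&0\\
0&-\frac{d^2-1}{2}B&0&0&0&0&2B&X&0\\
-3ce\sigma&0&-9c\sigma&0&\frac{9c}{2}B&-6\sigma&0&3B&X\\
0&-3ce\sigma^T&0&-9c\sigma^T&0&0&-6\sigma^T&0&G^T
\end{array}\right],
\]
\[
T^{-1}\Phi U=\left[\begin{array}{cc|ccc|cccc}
\bx^T&0&&&&&&&\\
-Y&\bx&&&&&&&\\ \hline
0&0&\bx^T&0&0&&&&\\
0&-\frac c2\bx&-Y&\frac12q&0&&&&\\
cB^*&0&2B^*&-Y&\bx&&&&\\ \hline
0&0&0&0&0&\bx^T&0&0&0\\
0&\frac{d^2-1}{4}\bx&0&0&0&-Y&\frac12q&0&0\\
-\frac{d^2-1}{2}B^*&0&0&0&-\frac{3c}{2}\bx&2B^*&-Y&\frac13q&0\\
3ceS&0&9cS&\frac{9c}{2}B^*&0&6S&3B^*&-Y&\bx
\end{array}\right],
\]
}%
where blank entries are zero. Being obtained by a change of bases, the transposes of these matrices also give the minimal resolution of $D^3_{R|k}$. The transposes of their upper left $11\times11$ corners do the same for $D^2_{R|k}$. They are the differentials of \cite[Sections~4.4 and~5.4]{DJM}, where our $X,Y,B,B^*,b,3\sigma,3S$ are written $\partial_2,D_2,\alpha_1,\alpha_2,\alpha_3,\sigma_3,\sigma_2$. The off-diagonal blocks are the chain maps $\theta$ of that paper in the periodic range.

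\end{document}
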